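\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\vp}{\varphi}
\newcommand{\hw}{\hat\omega}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\Bal}{\mathrm{Bal}}
\newcommand{\NA}{\mathrm{NA}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}
\numberwithin{equation}{section}

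\title[Cusp metrics, projective embeddings and K-stability]{Cusp metrics, projective embeddings and logarithmic K-stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a polarized manifold $(X,L)$ and a simple normal crossing divisor $D$, we prove that the infimum of the Calabi energy over complete K\"ahler metrics with cusp singularities along $D$ is computed by the normalized logarithmic Donaldson--Futaki invariants at cone angle zero. For smooth $D$ the same number is the limit of the rescaled balancing energy of the projective embeddings of $(X,D)$. Thus in every dimension logarithmic K-semistability is equivalent to the existence of complete metrics of almost constant scalar curvature and, for smooth $D$, to almost asymptotic Chow stability. No stability of $D$ itself is assumed.
\end{abstract}

\maketitle

\section{Introduction}

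Let $(X,L)$ be a polarized manifold of dimension $n$. In the Yau--Tian--Donaldson picture, the scalar curvature of K\"ahler metrics in $2\pi c_1(L)$ is governed by the degenerations of $(X,L)$. Donaldson \cite{Don05} proposed a form of this correspondence which applies to every $(X,L)$, stable or not. He bounded the Calabi energy from below by normalized Donaldson--Futaki invariants, and conjectured that the bound is sharp. Xia \cite{Xia} proved a version for finite energy potentials and geodesic rays. Following the solution of the uniform Yau--Tian--Donaldson conjecture \cite{CC,Li,BJ,DZ1,Tru}, Donaldson's conjecture was recently proved by Hisamoto \cite{His26}.

For a pair $(X,D)$ with cone angle zero, the natural metrics are complete on $X\setminus D$ and have cusps along $D$. The K\"ahler--Einstein metrics of \cite{CY,Kob,TY} are the basic examples, and a general relation with stability was proposed by Sz\'ekelyhidi \cite{Sze}. J.~Sun and S.~Sun \cite{SS} asked for a direct link between such metrics and logarithmic K-semistability, and looked for it in projective embeddings. They showed that the hyperbolic metric on a punctured Riemann surface yields almost balanced embeddings, which imply semistability by \cite{SSun}. J.~Sun \cite{JSun} extended this to the Calabi ansatz on the completion of a line bundle, and Aoi \cite{Aoi} studied semistability by approximating with cone metrics. These results start from a canonical metric and deduce stability. In this paper we prove the correspondence in both directions, in all dimensions, and in Donaldson's quantitative form.

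We first fix notation. Write $dd^c=i\partial\bar\partial$. Let $\omega_0$ be a K\"ahler form which is the curvature of a metric $h_0$ on $L$, and put $\omega_\vp=\omega_0+dd^c\vp$ and $\MA_\vp=\omega_\vp^n/\int_X\omega_0^n$. Let $D=\sum D_i$ be a reduced simple normal crossing divisor with each $D_i$ smooth; if $D$ is smooth we use a single term. With defining sections $s_i$, put
$$X^\circ=X\setminus D,\qquad \rho_i=-\log|s_i|^2,\qquad \rho=\sum\rho_i,\qquad \ell=\sum\log\rho_i .$$
We scale the norms so that $\rho_i\ge1$ and $\omega_{-a\ell}\ge\omega_0/2$ for $0\le a\le4$. Then $\hw=\omega_{-\ell}$ is the standard complete cusp metric. Following Auvray \cite{Auv1}, a function $\vp\in C^\infty(X^\circ)$ is a potential of \emph{Poincar\'e type}, written $\vp\in\cP$, if $\omega_\vp\ge c\hw$ for some $c>0$ and each derivative of $\vp$ of positive order is bounded with respect to $\hw$. The scalar curvature $S(\omega_\vp)=\tr_\vp\Ric(\omega_\vp)$ then has mean
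$$\bar S=-n(K_X+D)\cdot L^{n-1}/L^n .$$
Norms $\|\cdot\|_q$ of functions are taken with respect to $\MA_\vp$.

Let $(\cX,\cL)$ be a normal ample test configuration, with $\cL$ a $\Q$-line bundle. We compactify it over $\PP^1$ and let $\cD$ be the closure of $D\times\C^*$. With $\mathrm{DH}$ the Duistermaat--Heckman probability measure \cite{BHJ1}, set
\begin{gather*}
\DF(\cX,\cL)=\frac1{L^n}\Big((K_{\cX/\PP^1}+\cD)\cdot\cL^n+\frac{\bar S}{n+1}\cL^{n+1}\Big),\\
\|\cX,\cL\|_p^p=\inf_{c\in\mathbb R}\int|x+c|^p\,d\mathrm{DH}(x).
\end{gather*}
We say $(X,D,L,0)$ is \emph{logarithmic K-semistable} if $\DF\ge0$ for all $(\cX,\cL)$. The failure of this is measured by
$$\gamma_p=\max\Big\{0,\ \sup\frac{-\DF(\cX,\cL)}{\|\cX,\cL\|_p}\Big\},$$
where the supremum is over test configurations of nonzero norm. Our main result is

\begin{thm}\label{main}
Let $D$ be a simple normal crossing divisor in a polarized manifold $(X,L)$. Let $1<p<\infty$ and $1/p+1/q=1$. Then
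$$\inf_{\vp\in\cP}\|S(\omega_\vp)-\bar S\|_q=\gamma_p .$$
The infimum is unchanged if we require that $\vp=-a\ell$ near $D$ for some $a>0$.
\end{thm}

Now let $D$ be smooth, and put $N_k=\dim H^0(X,kL)$. A basis of $H^0(X,kL)$ embeds the pair in $\PP^{N_k-1}$. As in \cite{SSun,SS}, its \emph{$\frac23$-center of mass} $\mu$ is the trace-free part of
$$\frac23\int_X\frac{ZZ^*}{|Z|^2}\frac{\omega_{FS}^n}{n!}+\frac13\int_D\frac{ZZ^*}{|Z|^2}\frac{\omega_{FS}^{n-1}}{(n-1)!},\qquad \omega_{FS}\in c_1(\mathcal O(1)).$$
The \emph{balancing energy} $\Bal_k$ is the infimum of the Hilbert--Schmidt norm $\|\mu\|_2$ over all bases. The pair is \emph{$\frac23$-almost asymptotically Chow stable} if $\Bal_k=o(k^{n/2-1})$.

\begin{thm}\label{bal}
If $D$ is smooth, then $\displaystyle\lim_{k\to\infty}3kN_k^{-1/2}\,\Bal_k=\gamma_2$.
\end{thm}

The case $\gamma_2=0$ gives

\begin{cor}\label{cor}
For a simple normal crossing divisor $D$ the following are equivalent.
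\begin{itemize}
\item[(i)] $(X,D,L,0)$ is logarithmic K-semistable.
\item[(ii)] There are $\vp_j\in\cP$ with $\|S(\omega_{\vp_j})-\bar S\|_q\to0$ for every $q<\infty$.
\end{itemize}
If $D$ is smooth, they are also equivalent to
\begin{itemize}
\item[(iii)] $(X,D,L)$ is $\frac23$-almost asymptotically Chow stable.
\end{itemize}
\end{cor}

\begin{rem}
The implication (iii)$\Rightarrow$(i) is due to S.~Sun \cite{SSun}. By \cite{OS}, (i) holds whenever $K_X+D\equiv cL$ with $c\ge0$. So the almost Chow stability found in \cite{SS} for curves holds for all such pairs with $D$ smooth, although we do not obtain a rate of convergence. Exact solutions cannot be expected in (ii). A Poincar\'e type metric of constant scalar curvature forces $D$ to carry such a metric \cite{Auv2}, and none exists on the semistable pair $(\PP^1,\{0,\infty\})$.
\end{rem}

We now describe the idea of the proof. Formally, a minimizer of the Mabuchi functional plus a multiple of the $p$-th power of the distance to a fixed metric has scalar curvature prescribed by the velocity of a geodesic. On $X^\circ$ there is no reason for such a minimizer to be of Poincar\'e type, and global energy bounds say very little about the cusp, whose volume decays exponentially. We therefore write the metrics as solutions of $\omega_\vp^n=e^{A\vp+u+\rho}\omega_0^n$, and switch off part of the equation where $u$ approaches the ends of an interval $[-K_2,K_1]$. This keeps the metrics of Poincar\'e type, but creates an error involving their inverses. The crucial point, proved in Section 2, is that for large $A$ this error lives so deep in the cusp that it is small in $L^q$. In Section 3 we show that $\gamma_p$ bounds the rate of decrease of the Mabuchi functional. Theorem \ref{main} is proved in Section 4 by a degree argument. In Section 5 we quantize the resulting metrics, using the neck calculation of \cite{SS} in the direction normal to $D$.

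For $D=\emptyset$ and $p=2$, Theorem \ref{main} is Hisamoto's theorem. His proof also combines a proximal equation with Leray--Schauder degree, and depends on the compactness of $X$; we do not use his result. The local estimate in Section 2 is an adaptation of Chen--Cheng \cite{CC}. Section 3 follows the variational method of \cite{BBJ}. There we perturb a test configuration by a small multiple of the log discrepancy, an idea of Darvas--Zhang \cite{DZ1,DZ2}, and use finite generation \cite{BCHM} in place of Trusiani's regularization theorem \cite{Tru}.

\section{Estimates on the cusp}

The form $\theta=dd^c\rho$ extends smoothly from $X^\circ$ to $X$. Put $\eta=\Ric(\omega_0)-\theta$, and fix an integer $A_0$ with $\pm\eta\le(A_0-2)\omega_0$. The finite measure $\nu=e^{\rho-2\ell}\MA_0$ is comparable to $\hw^n$, and
\begin{equation}\label{volume}
\nu\{|\log\rho_i-T_i|\le1\text{ for all }i\}\le Ce^{-\sum T_i}.
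\end{equation}
Each $x\in X^\circ$ is the center of a quasi-coordinate ball \cite{Kob,TY}. This is a local biholomorphism from the unit ball, in which $\hw$ is uniformly equivalent to the Euclidean metric with uniformly bounded derivatives. It unwinds the circles around the $D_i$, and is at most $Ce^{\ell(x)}$ to one. H\"older spaces on $X^\circ$ are defined using these balls, and $C^\infty_b$ denotes their intersection. The maximum principle on $X^\circ$ is that of Omori--Yau.

Our first estimate needs only a lower bound for the scalar curvature. It is essential that the exponent $b$ does not depend on that bound.

\begin{lem}\label{integral}
Let $\omega,\beta$ be K\"ahler metrics on $X^\circ$, equivalent to $\hw$ and with bounded derivatives. Let $B\ge0$ be an upper bound for the bisectional curvature of $\beta$, and put $h=\tr_\omega\beta$. Suppose
$$\Ric(\omega)=A_0\omega-\beta-dd^cv,\qquad S(\omega)\ge-\Lambda,$$
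where $\Lambda\geq0$, and $v$ is bounded below with bounded derivatives of positive order. If $r\ge1$ and $b\ge r^2+2r(B+1)$, then
$$\int h^{r+1}e^{-bv}\omega^n\le(2nA_0+2\Lambda)^{r+1}\int e^{-bv}\omega^n .$$
\end{lem}

\begin{proof}
Put $P=\omega-\beta/h$, so that $0\le P\le\omega$. Since $\beta$ is closed, the tensor $hP$ is divergence free. The Chern--Lu inequality gives
$$\Delta\log h\ge h^{-1}\langle\Ric(\omega),\beta\rangle-Bh\ge-(B+1)h-\Delta v+\langle dd^cv,P\rangle .$$
Let $W=h^re^{-bv}$, $Z=\partial\log W$ and $Y=\partial v$. Then $r\,\partial\log(W/h)=(r-1)Z-bY$. We may integrate by parts, since all terms are bounded and $\omega$ is complete of finite volume. Thus
$$r\int W\langle dd^cv,P\rangle=\int W\big(bP(Y,Y)-(r-1)\re P(Z,Y)\big).$$
Inserting this in $0=\int\Delta W=\int W(|Z|^2+r\Delta\log h-b\Delta v)$, we get
$$0\ge\int W\Big(|Z|^2-(r-1)\re P(Z,Y)+bP(Y,Y)-r(B+1)h-(b+r)\Delta v\Big).$$
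The first three terms have nonnegative sum, because $4b\ge(r-1)^2$. Also $-\Delta v\ge h-nA_0-\Lambda$ and $r(B+1)\le(b+r)/2$. Hence $\int Wh\le2(nA_0+\Lambda)\int W$, and H\"older's inequality finishes the proof.
\end{proof}

The next lemma is a variant of the local estimate in \cite[I, Sections 4 and 6]{CC}.

\begin{lem}\label{local}
Let $g$ be a K\"ahler metric on the unit ball of $\C^n$, and put $G=\log\det g$, $h=\sum g^{i\bar i}$ and $f=\Delta_gG$. There is $r=r(n)$ such that $h+|\partial G|_g^2$ is bounded on $B_{1/2}$ in terms of $\sup|G|$, $\|h\|_{L^r}$ and $\|f\|_{L^r}$.
\end{lem}

\begin{proof}
Since $\Ric(g)=-dd^cG$, Bochner's formula gives $\Delta h\ge-|dd^cG|\,h$ and
\begin{multline*}
e^{-G/2}\Delta(e^{G/2}|\partial G|^2)=|\nabla^{1,0}\partial G+\tfrac12\partial G\otimes\partial G|^2+|dd^cG|^2\\+\tfrac12f|\partial G|^2+2\re\langle\partial f,\partial G\rangle .
\end{multline*}
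So $Q=e^{G/2}|\partial G|^2+h+1$ satisfies
$$\Delta Q\ge2e^{G/2}\re\langle\partial f,\partial G\rangle-C(|f|+h)Q .$$
Multiply by $\chi^2Q^{m-1}$, where $\chi$ is a cut-off function and $m\ge2$, and integrate by parts to remove the derivative from $f$. Using $|\partial G|^2\le CQ$ and Cauchy--Schwarz we obtain
$$\int|\partial(\chi Q^{m/2})|_g^2\le Cm^2\|\chi\|_{C^1}^2\int_{\operatorname{supp}\chi}(1+h+f^2)Q^m .$$
Now $g$ is at most $Ch^{n-1}$ times the Euclidean metric. For large $r$, H\"older's inequality and the Euclidean Sobolev inequality with exponent slightly below $2$ give $p_1>p_2>2$ such that
$$\|\chi Q^{m/2}\|_{L^{p_1}}\le Cm\|\chi\|_{C^1}\|Q^{m/2}\|_{L^{p_2}(\operatorname{supp}\chi)} .$$
Moser iteration and the usual interpolation yield $\sup_{B_{1/2}}Q\le C\int_{B_{3/4}}Q$. The last integral is bounded, as one sees by testing $\Delta G=f$ against $\chi^2G$.
\end{proof}

Let $A\ge A_0$, $a=2/A$ and $\alpha=A\omega_0+\eta$. Then $\alpha$ is a K\"ahler form on $X$, with mean trace $\bar\alpha=An+\bar S$. By \cite{CY,Kob,TY}, for each $u\in C^{3,1/2}(X^\circ)$ the equation
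\begin{equation}\label{CYeq}
\omega_\vp^n=e^{A\vp+u+\rho}\omega_0^n
\end{equation}
has a unique solution $\vp=\vp_u$ with $\vp+a\ell\in C^{5,1/2}$ and $\omega_\vp$ equivalent to $\hw$. The map $u\mapsto\vp_u+a\ell$ is continuous and bounded on bounded sets, and $\vp_u\in\cP$ if $u\in C^\infty_b$. The maximum principle and differentiation of \eqref{CYeq} give
\begin{gather}
A(\vp_u-\vp_{u'})\le\sup(u'-u),\label{compare}\\
S(\omega_\vp)-\bar S=\tr_\vp\alpha-\bar\alpha-\Delta_\vp u .\label{scal}
\end{gather}

\begin{prop}\label{cusp}
Given $q>1$, there is $A\ge A_0$ with the following property. Let $u\in C_b^\infty$ and $\vp=\vp_u$ satisfy $-K_2\le u\le K_1$ and $S(\omega_\vp)\ge-\Lambda$, where $K_1,K_2,\Lambda\ge1$.
\begin{itemize}
\item[(i)] If $\sup\vp\le\Lambda$, then there is $C=C(K_1,\Lambda)$, independent of $K_2$, with
$$\int_{\{u<1-K_2\}}(1+\tr_\vp\alpha)^q\,\MA_\vp\le Ce^{-K_2/32}.$$
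\item[(ii)] If $S(\omega_\vp)\le\Lambda(1+\tr_\vp\alpha)$, then $\omega_\vp\ge C^{-1}\hw$ and $\|\vp+a\ell\|_{C^{2,1/2}}\le C$, where $C=C(K_1,K_2,\Lambda)$.
\end{itemize}
\end{prop}

\begin{proof}
Put $\tilde\vp=\vp+a\ell$, so that $\MA_\vp=e^{A\tilde\vp+u}\nu$, and set
$$v=(A+A_0)\tilde\vp+u,\qquad \beta=A_0\omega_0-\eta-(2+A_0a)\,dd^c\ell,\qquad h=\tr_\vp\beta .$$
Then $\Ric(\omega_\vp)=A_0\omega_\vp-\beta-dd^cv$. Since $2+A_0a\in[2,4]$, the curvature of $\beta$ is bounded independently of $A$. So we may first fix an exponent $b$ in Lemma \ref{integral} for $r=2q-1$, and then take $A=16bA_0$.

(i) Here constants are independent of $K_2$. By \eqref{compare},
$$-C\le\tilde\vp\le K_2/A+C .$$
Since $\Delta_\vp v\le C-h$, there is a minimizing sequence for $v$ along which $h\le C$. Along it $\omega_\vp^n\ge C^{-1}\beta^n$, so $A\tilde\vp+u\ge-C$. Therefore $v\ge-C$ everywhere, and Lemma \ref{integral} gives $\int h^{2q}e^{-bv}\MA_\vp\le C$.

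On $\Sigma=\{u<1-K_2\}$ we have $v\le A_0K_2/A+C$. Hence
$$\int_\Sigma h^{2q}\,\MA_\vp\le Ce^{K_2/16}.$$
On $\Sigma$ the bound $v\ge-C$ also gives $\tilde\vp\ge K_2/(2A)-C$. As $\tilde\vp\le\Lambda+2\ell/A$, this forces $\ell\ge K_2/4-C$. Moreover $\MA_\vp\le C\nu$ on $\Sigma$, and $\int e^{\ell/2}\nu<\infty$ by \eqref{volume}. So $\MA_\vp(\Sigma)\le Ce^{-K_2/8}$. Since $\tr_\vp\alpha\le Ch$, Cauchy--Schwarz proves (i).

(ii) Now $v$ and $\log(\MA_\vp/\nu)$ are bounded. Fix $x\in X^\circ$ and put
$$\xi=\sum_i\big(1+(\log\rho_i-\log\rho_i(x))^2\big)^{1/2}.$$
Its derivatives are bounded independently of $x$. For a small fixed $c>0$, apply Lemma \ref{integral} to $v+c\xi$ and $\beta-c\,dd^c\xi$, with any $r$ and a large exponent $b'\ge2/c$. By \eqref{volume},
$$\int h^{r+1}e^{-b'c\xi}\nu\le C\int e^{-2\xi}\nu\le Ce^{-\ell(x)} .$$
The quasi-coordinate ball at $x$ maps into $\{\xi\le C\}$ with multiplicity at most $Ce^{\ell(x)}$. So $h$, and hence $S(\omega_\vp)$, is bounded in every $L^r$ on this ball, uniformly in $x$. By Lemma \ref{local}, $\omega_\vp$ is uniformly equivalent to $\hw$ and its determinant is uniformly Lipschitz. The H\"older estimate for the complex Monge--Amp\`ere equation \cite{Wang} completes the proof.
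\end{proof}

\section{The Mabuchi functional of a pair}

We use the finite energy spaces $(\cE^p,d_p)$ of $(X,\omega_0)$ and their plurisubharmonic geodesics \cite{Dar,BDL}. Recall that $\int|\vp|^p\MA_\vp\le Cd_p(0,\vp)^p$, and that $\sup\vp$ is bounded on $d_1$-bounded sets. Let $E$ and $E^\chi$ be the primitives of $\MA_\vp$ and $\tr_\vp\chi\,\MA_\vp$ vanishing at $0$, where $\chi$ is a smooth closed $(1,1)$-form. They are $d_1$-continuous and grow at most linearly. Along geodesics $E$ is affine, and $E^\chi$ is convex if $\chi\ge0$.

Put $I(\vp,\psi)=\int(\vp-\psi)(\MA_\psi-\MA_\vp)$ and $\vartheta=2^{-n}$. If four potentials satisfy $I(0,\cdot)\le T$, then by \cite[Appendix A]{BBJ}
\begin{equation}\label{holder}
\Big|\int(\vp_1-\vp_2)(\MA_{\psi_1}-\MA_{\psi_2})\Big|\le C\min\{I(\vp_1,\vp_2),I(\psi_1,\psi_2)\}^{\vartheta}\,T^{1-\vartheta}.
\end{equation}

Let $\cP^2\supset\cP$ consist of the $\vp\in C^2(X^\circ)$ with $\vp=O(1+\ell)$ and $\omega_\vp$ equivalent to $\hw$. For such $\vp$ and small $c>0$, the function $\vp+c\ell$ extends to an $\omega_0$-psh function on $X$, so $\vp\le C-c\ell$. Comparison with $-c\rho^c$ shows that $\vp\in\cE^p$ for all $p$. In particular $-\ell\in\cE^1$. By \eqref{holder}, $\int\ell\,\MA_\vp$ is then a continuous function on $\cE^1$ of sublinear growth.

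Let $\Ent(\vp)$ be the entropy of $\MA_\vp$ relative to $\nu$. The Mabuchi functional at angle zero is
$$M(\vp)=\Ent(\vp)-2\int\ell\,\MA_\vp+\bar SE(\vp)-E^\eta(\vp)+\int\rho\,\MA_0 .$$
It is lower semicontinuous on $\cE^1$, invariant under adding constants, and satisfies $M(0)=0$. Also
\begin{equation}\label{MEnt}
-C\le\Ent(\vp)\le M(\vp)+C(1+d_1(0,\vp)).
\end{equation}
Let $M_X$ and $\bar S_X$ be the usual Mabuchi functional and mean scalar curvature of $X$. For potentials with bounded Laplacian, the Poincar\'e--Lelong formula gives
\begin{equation}\label{split}
M=M_X+(\bar S-\bar S_X)E+E^D,
\end{equation}
where $E^D$ denotes $E^\chi$ for the current $\chi=2\pi[D]$.

\begin{lem}[compare \cite{Xiao}]\label{convex}
$M$ is convex along geodesics in $\cE^1$.
\end{lem}

\begin{proof}
For smooth endpoints this follows from \eqref{split}. Indeed $M_X$ is convex by \cite{BB}, and $E^D$ is convex because a geodesic restricts to a subgeodesic on each $D_i$. By \cite[Theorem 1.3]{BDL}, every potential in $\cE^1$ is a $d_1$-limit of smooth K\"ahler potentials with convergent entropy relative to $e^{-f}\omega_0^n$, provided $f$ is upper semicontinuous and $e^{-f}\in L^1$. Apply this to the endpoints with $f=2\ell-\rho$. The geodesics converge, and we conclude by lower semicontinuity.
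\end{proof}

If $\vp_t$, $0\le t\le1$, is the geodesic from $\vp$ to $\psi$, its initial velocity is
$$V(\vp,\psi)=\inf_{t>0}\,(\vp_t-\vp)/t .$$
It is increasing in $\psi$, and satisfies $\inf(\psi-\vp)\le V\le\psi-\vp$ and $V(\vp,\psi+c)=V(\vp,\psi)+c$. For potentials with bounded Laplacian on $X$ and every $p\ge1$, we have \cite[Section 4]{Dar}
\begin{equation}\label{speed}
d_p(\vp,\psi)^p=\int|V(\vp,\psi)|^p\,\MA_\vp,\qquad E(\psi)-E(\vp)=\int V(\vp,\psi)\,\MA_\vp .
\end{equation}
The second identity is the case $p=1$ of the first, applied to $\psi+c$ with $c$ large.

By decreasing approximation, \eqref{speed} also holds for $\vp=0$ and all $\psi\in\cE^1$, with $d_p=\infty$ outside $\cE^p$. Recall that $d_1(\psi,\psi')=E(\psi)+E(\psi')-2E(\psi'')$, where $\psi''$ is the largest potential below $\psi$ and $\psi'$. Hence $V(0,\cdot):\cE^1\to L^1$ is $1$-Lipschitz. By Fatou's lemma, $d_p(0,\cdot)$ is lower semicontinuous on $\cE^1$.

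\begin{lem}\label{velocity}
Let $\vp\in\cP^2$. Suppose that either $\psi\in\cP^2$ and $\psi-\vp$ is bounded, or $\psi$ is a smooth K\"ahler potential on $X$. Then \eqref{speed} holds. In the first case, the law of $V(\vp,\psi)$ under $\MA_\vp$ equals the law of $-V(\psi,\vp)$ under $\MA_\psi$.
\end{lem}

\begin{proof}
Let $g$ be smooth and convex, with $g(x)=x$ for $x\ge0$ and $g$ constant for $x\le-1$. The potentials $\vp^j=g(\vp+j)-j$ and $\psi^j=g(\psi+j)-j$ are $C^2$ on $X$, and their geodesics decrease to $\vp_t$. At each point of $X^\circ$ we have $\vp^j=\vp$ for large $j$. Exchanging two infima, we see that $V^j=V(\vp^j,\psi^j)$ converges pointwise to $V(\vp,\psi)$. Also $|V^j|\le C\min(j,1+\ell)$. The measures $\MA_{\vp^j}$ and $\MA_\vp$ agree on $\{\vp>-j\}$, whose complement has mass $O(e^{-cj})$. So \eqref{speed} passes to the limit.

In the first case, computing $d_1(\vp,\psi+c)$ from both ends shows that the two laws give the same integral to $|x+c|$ for every $c$. Hence they are equal.
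\end{proof}

For a smooth closed form $\chi\ge0$ on $X$ with mean trace $\bar\chi$, put $M_\chi=M+E^\chi-\bar\chi E$.

\begin{lem}\label{slope}
If $\vp\in\cP$ and $\psi$ is as in Lemma \ref{velocity}, then
$$M_\chi(\psi)-M_\chi(\vp)\ge-\int V(\vp,\psi)\big(S(\omega_\vp)-\bar S-\tr_\vp\chi+\bar\chi\big)\MA_\vp .$$
\end{lem}

\begin{proof}
Let $G=\log(\omega_\vp^n/\omega_0^n)-\rho$, so that $dd^cG=\eta-\Ric(\omega_\vp)$. For small $c$ we have $\vp+cG\in\cP$. Thus $cG$ is a difference of finite energy potentials, which justifies the integrations by parts below. Put $f_t=\vp_t-\vp$ and $\xi=\chi-\Ric(\omega_\vp)$. Since the entropy of $\MA_{\vp_t}$ relative to $\MA_\vp$ is nonnegative,
\begin{multline*}
M_\chi(\vp_t)-M_\chi(\vp)\ge(\bar S-\bar\chi)(E(\vp_t)-E(\vp))\\+\frac1{\int\omega_0^n}\sum_{j=0}^{n-1}\int f_t\,\xi\wedge\omega_{\vp_t}^j\wedge\omega_\vp^{n-1-j}.
\end{multline*}
Replacing $\omega_{\vp_t}$ by $\omega_\vp$ changes the sum by terms of the form
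$$\int i\partial f_t\wedge\bar\partial f_t\wedge\xi\wedge\omega_{\vp_t}^l\wedge\omega_\vp^{n-2-l}.$$
As $\pm\xi\le C\omega_\vp$, these are bounded by a constant times
$$I(\vp,\vp_t)\le(n+1)\Big(\int f_t\,\MA_\vp-E(\vp_t)+E(\vp)\Big).$$
This is $o(t)$ by Lemma \ref{velocity}. Divide by $t$, let $t\to0$, and use the convexity of $M_\chi$.
\end{proof}

We next recall some facts about a normal semiample test configuration $(\cX,\cL)$. Let $M^{\NA}$ be defined like $\DF$, with $\cX_{0,\rm red}-\cX_0$ added to $K_{\cX/\PP^1}$. By \cite{BHJ1}, $M^{\NA}\le\DF$, with equality if $\cX_0$ is reduced, which can be arranged by base change. Both $M^{\NA}$ and the norm depend only on the ample model, and are homogeneous under base change. Hence
\begin{equation}\label{NA}
M^{\NA}(\cX,\cL)\ge-\gamma_p\|\cX,\cL\|_p .
\end{equation}
Let $\tau$ be the coordinate on the base and $t=-\log|\tau|^2$. An $S^1$-invariant smooth semipositive metric on $\cL$ gives potentials $\psi_t$ on $X$. By \cite{His16},
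\begin{equation}\label{DH}
t^{-p}d_p(0,\psi_t+ct)^p\longrightarrow\int|x+c|^p\,d\mathrm{DH}\qquad(t\to\infty).
\end{equation}
We may assume that $\cX$ dominates $X\times\PP^1$. Let $B$ be a $\Q$-divisor supported in $\cX_0$. By \cite[Section 3]{BHJ2}, the slopes at infinity of
$$(n+1)E(\psi_t),\qquad E^D(\psi_t),\qquad -E^\eta(\psi_t),\qquad -\int\log|s_B|^2\,\MA_{\psi_t}$$
are the products of $\cL^n/L^n$ with $\cL$, $\cD$, $K_X+D$ and $B$ respectively. For a positive metric on an ample test configuration, the slope formula for $M_X$ in \cite{BHJ2} and \eqref{split} show that $M(\psi_t)$ has slope $M^{\NA}$.

\begin{cor}\label{lower}
For every $\vp\in\cP$ we have $\|S(\omega_\vp)-\bar S\|_q\ge\gamma_p$.
\end{cor}

\begin{proof}
Lemmas \ref{velocity} and \ref{slope} give $M(\psi_t)-M(\vp)\ge-\|S(\omega_\vp)-\bar S\|_q\,d_p(\vp,\psi_t+ct)$. Divide by $t$, let $t\to\infty$, and minimize over $c$.
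\end{proof}

In particular $\gamma_p$ is finite. The main result of this section is

\begin{prop}\label{energy}
For $p>1$ and $\gamma>\gamma_p$ there is $C$ such that $M\ge-\gamma\,d_p(0,\cdot)-C$ on $\cE^p$.
\end{prop}

\begin{proof}
Suppose instead that $M(\vp_j)\le-\gamma\,d_p(0,\vp_j)-j$. By \eqref{MEnt}, $d_p(0,\vp_j)\to\infty$.

\medskip
\textbf{Step 1: a geodesic ray.} We claim that a $d_p$-bounded sequence $v_j$ with bounded $\Ent$ has a $d_1$-convergent subsequence. We may assume $v_j\to v$ in $L^1$ and almost everywhere. The densities $\MA_{v_j}/\nu$ are uniformly integrable, so $\MA_{v_j}\{v-v_j>c\}\to0$ for each $c>0$. Also $(v-v_j)_+\le C+|v_j|$ is bounded in $L^p(\MA_{v_j})$. Since $p>1$,
$$E(v)-E(v_j)\le\int(v-v_j)_+\MA_{v_j}\to0 .$$
As $E$ is upper semicontinuous in $L^1$, we get $E(v_j)\to E(v)$. This proves the claim.

Along the unit speed geodesics from $0$ to $\vp_j$ we have $M\le-\gamma t$, by convexity. By the claim, \eqref{MEnt} and Arzel\`a--Ascoli, they subconverge in $d_1$ to a geodesic ray. The supremum over $X$ is linear along a geodesic ray from $0$ \cite[Section 1]{BBJ}, so we write the ray as $U_t+mt$ with $\sup U_t=0$. Put $\dot U=V(0,U_t)/t\le0$. By lower semicontinuity,
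\begin{equation}\label{ray}
M(U_t)\le-\gamma t,\qquad\int|\dot U+m|^p\MA_0\le1,\qquad\int|U_t|^p\MA_{U_t}\le Ct^p .
\end{equation}

Fix an integer $c>A_0$ and $\delta\in(0,\frac12)$. In the rest of the proof $C$ is independent of $c$ and $\delta$, while the terms $O(1)$ and $o(1)$ as $t\to\infty$ may depend on them.

\medskip
\textbf{Step 2: a test configuration.} View $U$ as an $\omega_0$-psh function on $X\times\{|\tau|<1\}$, and let $\mathfrak a_l$ be the multiplier ideal of $e^{-lU}$. By \cite[Section 5]{BBJ}, it extends to a $\C^*$-invariant ideal on $X\times\C$ cosupported in $X\times\{0\}$, and $(l+l_0)L\otimes\mathfrak a_l$ is globally generated for some $l_0$ independent of $l$. Fix $l\ge cl_0+c/\delta$.

Let $\pi:\cX\to X\times\C$ be an equivariant resolution, an isomorphism over $\C^*$, such that $\mathfrak a_l\mathcal O_\cX=\mathcal O(-Z)$ and $\cX_0+\cD$ has simple normal crossing support. Put $W=l^{-1}\log|s_Z|^2$. The Ohsawa--Takegoshi theorem and the definition of $\mathfrak a_l$ give, over $|\tau|\le\frac12$,
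\begin{equation}\label{demailly}
U\le W+O(1),\qquad e^{l(W-U)}\in L^1(X\times\{|\tau|\le\tfrac12\}).
\end{equation}
Define
\begin{gather*}
\Gamma=K_\cX+\cX_{0,\rm red}+\cD-\pi^*(K_{X\times\C}+X\times\{0\}+D\times\C),\\
\cN=cL-\frac{c-A_0}{l}Z+\Gamma .
\end{gather*}
The divisor $\Gamma$ is effective and $\pi$-exceptional, and $\cN-\Gamma$ is semiample. Over $\C$,
$$\cN\sim_\Q K_\cX+\cX_{0,\rm red}+\cD+\frac{c-A_0}l\big((l+l_0)L-Z\big)+H,$$
where $H=(A_0-(c-A_0)l_0/l)L-K_X-D$ is ample on $X$. Move a small multiple of $\pi^*(X\times\{0\}+D\times\C)$ from the boundary into $H$, and replace the semiample terms by general members. This shows that $\cN\sim_\Q K_\cX+\Delta$ with $(\cX,\Delta)$ klt. Since $\cN$ is big over $\C$, its section ring is finitely generated \cite[Theorem 1.2]{BCHM}.

On a higher resolution $\Gamma$ increases by an effective exceptional divisor, so this ring does not change. We may therefore assume
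$$\cN=c\cL+F,\qquad H^0(j\cN)=H^0(jc\cL)\quad\text{for all divisible }j,$$
where $(\cX,\cL)$ is a semiample test configuration and $F\ge0$ is supported in $\cX_0$. We note three properties.
\begin{itemize}
\item $F\le\Gamma$, because $\cN-\Gamma$ is semiample.
\item $\cL\le L$, because sections of $j\cN$ are regular sections of $jcL$ on $X\times\C$.
\item $F\cdot\cL^n=0$. Indeed, let $g$ be the map to the ample model of $\cL$, and let $j_0F$ be integral. Then $H^0(jc\cL+j_0F)=H^0(jc\cL)$ for large divisible $j$. So $g_*\mathcal O(j_0F)=\mathcal O$, and $F$ is $g$-exceptional.
\end{itemize}

Let $\psi_t$ be the potentials of a smooth semipositive invariant metric on $\cL$. By the second property we may assume $\psi_t\le0$ for $t\geq0$. We have
\begin{equation}\label{psiW}
c\psi-(c-A_0)W=-\log|s_{\Gamma-F}|^2+O(1).
\end{equation}
Put $G_t=c\psi_t-(c-A_0)U_t$. From \eqref{demailly}, \eqref{psiW} and the slope formulas,
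\begin{gather}
\psi_t\ge U_t-O(1),\qquad -O(1)\le G_t\le c|U_t|,\label{bounds}\\
\frac{\Gamma\cdot\cL^n}{L^n}=\frac{(\Gamma-F)\cdot\cL^n}{L^n}\le\frac1t\int G_t\,\MA_{\psi_t}+o(1).\label{algent}
\end{gather}

\medskip
\textbf{Step 3: a lower bound for the entropy.} On $\cX$, the measure
$$|s_\Gamma|^{-2}e^{\rho+t}\MA_0\wedge i\,d\tau\wedge d\bar\tau$$
has logarithmic poles along $\cX_{0,\rm red}+\cD$. It becomes integrable over $|\tau|\le\frac12$ after multiplication by $e^{-\delta(\rho+t)}$. We combine this with \eqref{demailly} and \eqref{psiW}, using H\"older's inequality with exponents $1/(1-\delta)$ and $1/\delta$. Since $l\ge c/\delta$, the function $e^{(1-\delta)G+(1-\delta)^2(\rho+t)}$ is integrable on $X\times\{|\tau|\le\frac12\}$. Hence along a sequence $t\to\infty$, to which we now restrict,
$$\int e^{g_t}\nu=O(1),\qquad\text{where } g_t=\big((1-\delta)G_t-2\delta(\rho+t)\big)_+ .$$
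Jensen's inequality gives $\Ent(U_t)\ge\int g_t\,\MA_{U_t}-O(1)$.

For large $N$ the function $y=\max(-\rho/N,-t)$ is $\omega_0$-psh. On $\{\rho<Nt\}$ we have $\omega_y=\omega_0-\theta/N$, so the complement has $\MA_y$-mass at most $C/N+o(1)$. Thus $I(0,y)\le(C/N+o(1))t$, and \eqref{holder} gives
$$\MA_{U_t}\{\rho>Nt\}\le t^{-1}\int|y|\,\MA_{U_t}\le CN^{-\vartheta}+o(1).$$
Splitting $X$ at $\rho=Nt$, and using \eqref{ray} and \eqref{bounds}, we find
$$t^{-1}\int(G_t-g_t)\MA_{U_t}\le C\delta(c+N)+Cc\,N^{-\vartheta/q}+o(1).$$
Given $c$, we choose $N$ and then $\delta$ so that
\begin{equation}\label{anent}
t^{-1}\Ent(U_t)\ge t^{-1}\int G_t\,\MA_{U_t}-c^{-1}-o(1).
\end{equation}

\medskip
\textbf{Step 4: comparison.} By \eqref{bounds}, both $I(0,\psi_t)$ and $I(0,U_t)$ are at most $Ct$ for large $t$. Passing to a subsequence, let $I(\psi_t,U_t)/t\to x$. Since $G_t=c(\psi_t-U_t)+A_0U_t$, \eqref{holder} gives
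\begin{equation}\label{gain}
t^{-1}\int G_t(\MA_{U_t}-\MA_{\psi_t})\ge cx-Cx^\vartheta-o(1).
\end{equation}
The function $\psi_t-U_t$ is bounded below, and its $\MA_0$-integral is $O(1)$. By \eqref{holder}, its integral against $\MA_{(\psi_t+U_t)/3}$ is at most $(Cx^\vartheta+o(1))t$. Up to a constant this measure dominates all mixed products of $\omega_0$, $\omega_{\psi_t}$ and $\omega_{U_t}$. So
\begin{equation}\label{close}
|E(\psi_t)-E(U_t)|+|E^\eta(\psi_t)-E^\eta(U_t)|\le(Cx^\vartheta+o(1))t .
\end{equation}
Now $M^{\NA}(\cX,\cL)$ is $\Gamma\cdot\cL^n/L^n$ plus the slope of $(\bar SE-E^\eta)(\psi_t)$, and $\int\ell\,\MA_{U_t}=o(t)$. Combining \eqref{ray} with \eqref{algent}--\eqref{close}, we obtain
$$M^{\NA}(\cX,\cL)\le-\gamma-cx+Cx^\vartheta+c^{-1}.$$

To estimate the norm, put $y_t=V(0,\psi_t)/t$. Then $\dot U-o(1)\le y_t\le0$, and $\int(y_t-\dot U)\MA_0\le Cx^\vartheta+o(1)$ by \eqref{close}. On $\{y\le0\}$ the derivative of $|y+m|^p$ is at most $p|m|^{p-1}$. Hence \eqref{speed}, \eqref{DH} and \eqref{ray} give $\|\cX,\cL\|_p\le1+Cx^\vartheta$. By \eqref{NA},
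$$\gamma-\gamma_p\le\sup_{x\ge0}(Cx^\vartheta-cx)+c^{-1}.$$
The right side tends to zero as $c\to\infty$, a contradiction.
\end{proof}

\section{Construction of the metrics}

In this section we prove Theorem \ref{main}. Fix $\gamma>\gamma_p$ and $\delta\in(0,1)$ with $\gamma-2\delta>\gamma_p$. In view of Corollary \ref{lower}, our goal is to find $\vp\in\cP$ with $\|S(\omega_\vp)-\bar S\|_q\le\gamma+2\delta$.

Let $A$ be given by Proposition \ref{cusp}, and let $\vp_*$ solve \eqref{CYeq} with $u=0$. By Proposition \ref{energy} we can fix $R>0$ such that
\begin{equation}\label{R}
M(\vp)+(\gamma-\delta)R>M(\vp_*)+1\qquad\text{whenever }d_p(\vp_*,\vp)=R .
\end{equation}
For $\vp\in\cP^2$ with $\vp-\vp_*$ bounded, put
$$d=d_p(\vp_*,\vp),\qquad\dot\vp=-V(\vp,\vp_*),\qquad w=\gamma\,|\dot\vp/R|^{p-1}\operatorname{sgn}\dot\vp .$$
Then $\vp-\vp_*\le\dot\vp\le\sup(\vp-\vp_*)$, and Lemma \ref{velocity} gives
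\begin{equation}\label{w}
\|w\|_q=\gamma(d/R)^{p-1},\qquad\int\dot\vp\,w\,\MA_\vp=\gamma R(d/R)^p .
\end{equation}

\begin{lem}\label{continuity}
Suppose $\vp_j\to\vp$ uniformly, with $\vp_j-\vp_*$ bounded in $C^{2,1/2}$ and $\omega_{\vp_j}\ge c\hw$. Then $\dot\vp_j\to\dot\vp$ in $L^1(\nu)$.
\end{lem}

\begin{proof}
The geodesics converge uniformly, and $\dot\vp$ is a supremum of difference quotients. So $\liminf\dot\vp_j\ge\dot\vp$ pointwise. The $\dot\vp_j$ are uniformly bounded, and $\MA_{\vp_j}\to\MA_\vp$ in total variation. By \eqref{speed}, $\int(\dot\vp_j-\dot\vp)\MA_\vp\to0$, and the lemma follows.
\end{proof}

We would like to solve $S(\omega_\vp)-\bar S=w$. We truncate this equation using the following data, to be chosen in this order:
\begin{itemize}
\item constants $K_1\ge2$, then $K_2\ge K_1$, then $0<\epsilon\le\delta/K_2$;
\item a function $\sigma\in C_c^\infty(X^\circ)$ with $0\le\sigma\le1$;
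\item the heat operator $\mathsf H$ of $(X,\omega_0)$ at a small positive time.
\end{itemize}
Let $\zeta:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Write $w=w_+-w_-$ with $w_\pm=\max(\pm w,0)$. For $s\in[0,1]$, we consider the following equation for $u\in C^{3,1/2}$, where $\vp=\vp_u$:
\begin{equation}\label{eq}
\Delta_\vp u-\epsilon u=s\sigma\Big(\zeta(K_2+u)(\tr_\vp\alpha+\mathsf Hw_-)-\zeta(K_1-u)(\bar\alpha+\mathsf Hw_+)\Big).
\end{equation}
By \eqref{scal}, a solution satisfies
\begin{equation}\label{Seq}
S(\omega_\vp)-\bar S=(1-s)(\tr_\vp\alpha-\bar\alpha)+s(w+e)-\epsilon u,
\end{equation}
with an error $|e|\le e_1+e_2+e_3+e_4$, where
\begin{align*}
e_1&=1_{\{u>K_1-1\}}(\bar\alpha+w_+),& e_2&=1_{\{u<1-K_2\}}(\tr_\vp\alpha+w_-),\\
e_3&=(1-\sigma)(\bar\alpha+\tr_\vp\alpha+|w|),& e_4&=2\textstyle\sum_\pm|\mathsf Hw_\pm-w_\pm| .
\end{align*}

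\medskip
\textbf{Claim 1.} \emph{Every solution lies in $C^\infty_b$, and satisfies $-K_2\le u\le K_1$, $w_-\le C(K_1)$ and $S(\omega_\vp)\ge-C(K_1)$. The estimates of Proposition \ref{cusp}(ii) hold independently of $s,\epsilon,\sigma,\mathsf H$.}

Smoothness follows by Schauder estimates from \eqref{CYeq} and \eqref{eq}. We have $\Delta_\vp u\ge\epsilon u$ where $u\ge K_1$, and $\Delta_\vp u\le\epsilon u$ where $u\le-K_2$. So the maximum principle gives the bounds on $u$. By \eqref{compare}, both $\vp-\vp_*$ and $\dot\vp$ lie in $[-K_1/A,K_2/A]$. This bounds $w_-$ in terms of $K_1$, and $w_+$ in terms of $K_2$. Finally \eqref{scal} and \eqref{eq} give
$$-An-1-\sup w_-\le S(\omega_\vp)\le\tr_\vp\alpha+C(K_2),$$
so Proposition \ref{cusp}(ii) applies.

\medskip
\textbf{Claim 2.} \emph{If $\epsilon$ is small in terms of $K_2$, every solution satisfies}
\begin{equation}\label{ineq}
M(\vp)+\int\dot\vp\,(w+e)\,\MA_\vp\le M(\vp_*)+1 .
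\end{equation}

If $s=0$ then $u=0$, and there is nothing to prove. Let $s>0$. Put $f=\vp-\vp_*$ and $F=Af+u=\log(\MA_\vp/\MA_{\vp_*})$. From \eqref{CYeq} and the identity $E^{\omega_0}(\vp)=(n+1)E(\vp)-\int\vp\,\MA_\vp$, we see that $M_\alpha(\vp)$ equals $\int u\,\MA_\vp+AE(\vp)$ up to a fixed constant. By \eqref{speed},
$$\mathcal G:=M_\alpha(\vp)-M_\alpha(\vp_*)=\int\big((F-1+e^{-F})+A(\dot\vp-f)\big)\MA_\vp .$$
Both terms of the integrand are nonnegative, and $|F|\le2K_2$. On the other hand
$$u\dot\vp=u(\dot\vp-f)+(F-Af)f\le K_1(\dot\vp-f)+F^2/(4A).$$
So $\int u\dot\vp\,\MA_\vp\le C(K_2)\mathcal G$, and also $0\le\mathcal G\le C(K_2)$. For small $\epsilon$ we conclude that
$$\epsilon\int u\dot\vp\,\MA_\vp\le\min(\mathcal G,1)\le(1-s)\mathcal G+s .$$
Lemma \ref{slope} with $\psi=\vp_*$ and $\chi=(1-s)\alpha$, together with \eqref{Seq}, gives
$$s\big(M(\vp)-M(\vp_*)\big)+(1-s)\mathcal G+s\int\dot\vp(w+e)\MA_\vp\le\epsilon\int u\dot\vp\,\MA_\vp .$$
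These two inequalities prove \eqref{ineq}.

\medskip
We will also use the following decay estimate. Let $\omega_\vp\ge c_1\hw$, and let $u'$ be a bounded function with $|\Delta_\vp u'-\epsilon u'|\le C_1\sigma$. Then
\begin{equation}\label{decay}
|u'|\le Ce^{-c\ell},
\end{equation}
where $c,C>0$ depend only on $c_1,C_1,\epsilon,\sigma$. Indeed $\Delta_\vp e^{-c\ell}\le\frac\epsilon2e^{-c\ell}$ for small $c$, so a multiple of $e^{-c\ell}$ is a barrier.

\medskip
\textbf{Claim 3.} \emph{The data can be chosen so that \eqref{ineq} holds, and $\|e\|_q\le\delta$ for every solution with $d\le R$.}

First let $K_1$ be arbitrary. The condition $d\le R$ bounds $\sup\vp$. By Claim 1 and Proposition \ref{cusp}(i), we can choose $K_2$ so that $\|e_2\|_q\le\delta/6$. Choose $\epsilon$ as in Claim 2. By Claim 1, $\tr_\vp\alpha$, $w$ and $\MA_\vp/\nu$ are now uniformly bounded. So $\|e_3\|_q\le\delta/6$ if $\sigma=1$ on a large enough compact set.

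Next consider all solutions, for all $s$ and all $\mathsf H$. By Claim 1, \eqref{CYeq} and \eqref{decay}, the functions $u$ are equicontinuous and decay uniformly, so they form a precompact set in the uniform norm. By \eqref{compare} and Lemma \ref{continuity}, the functions $w_\pm$ form a uniformly bounded set which is precompact for convergence in measure. On such a set $\mathsf H$ tends uniformly to the identity in $L^q(\nu)$ as the time tends to zero. So we can arrange $\|e_4\|_q\le\delta/6$.

It remains to estimate $e_1$, with constants independent of $K_1$. By \eqref{w} we already know that $\|e\|_q\le\bar\alpha+\gamma+1$. So \eqref{ineq} and \eqref{MEnt} give $\Ent(\vp)\le C$. Since $\log(\MA_\vp/\nu)\ge A\vp+u$,
$$(K_1-1)\,\MA_\vp\{u>K_1-1\}\le\int\big(|\log(\MA_\vp/\nu)|+A|\vp|\big)\MA_\vp\le C .$$
By Lemma \ref{velocity}, the law of $\dot\vp$ is that of $V(\vp_*,\vp)$ under $\MA_{\vp_*}$. As $V(\vp_*,\vp)\le\vp-\vp_*\le C+a\ell$, we get $\|w_+\|_{2q}\le C$. Hence $\|e_1\|_q\le CK_1^{-1/(2q)}$, which is at most $\delta/2$ for large $K_1$. This proves Claim 3.

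\begin{proof}[Proof of Theorem \ref{main}]
Fix the data as in Claim 3. No solution has $d=R$, since \eqref{w} and \eqref{ineq} would then contradict \eqref{R}. By Claim 1 and Schauder estimates, all solutions satisfy $\|u\|_{C^{3,1/2}}<C_*$ for some $C_*$.

For $u\in C^{3,1/2}$, let $T_s(u)\in C^{5,1/2}$ be the result of applying $(\Delta_{\vp_u}-\epsilon)^{-1}$ to the right side of \eqref{eq}. By Lemma \ref{continuity} it is continuous in $(s,u)$. By Schauder estimates and \eqref{decay} it is compact as a map into $C^{3,1/2}$. It has no fixed point on the boundary of the open neighborhood
$$\{u:\ d_p(\vp_*,\vp_u)<R,\ \|u\|_{C^{3,1/2}}<C_*\}$$
of $0$, and $T_0=0$. By Leray--Schauder degree theory, $T_1$ has a fixed point in this set. For the corresponding $\vp\in\cP$, \eqref{w} and \eqref{Seq} give $\|S(\omega_\vp)-\bar S\|_q\le\gamma+2\delta$. Together with Corollary \ref{lower}, this proves the equality.

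For the last statement, write $\vp=-a\ell+\tilde\vp$ with $\tilde\vp\in C_b^\infty$, and put
$$\vp^T=-a\ell+\zeta(2-\ell/T)\,\tilde\vp .$$
Up to an error $O(1/T)$, the form $\omega_{\vp^T}$ is a pointwise convex combination of $\omega_\vp$ and $\omega_{-a\ell}$. For large $T$ these metrics are therefore uniformly equivalent to $\hw$, with uniformly bounded curvature. They equal $\omega_\vp$ on $\{\ell\le T\}$. So $\|S(\omega_{\vp^T})-\bar S\|_q\to\|S(\omega_\vp)-\bar S\|_q$ as $T\to\infty$.
\end{proof}

\section{Study of the balancing energy}

From now on $D$ is smooth, with defining section $s$, and $\ell=\log\rho$. Theorem \ref{bal} follows from Theorem \ref{main} and the two propositions below. The first is the argument of \cite{Don05,SSun}, arranged to cover all large $k$.

\begin{prop}
$\liminf_{k\to\infty}3kN_k^{-1/2}\Bal_k\ge\gamma_2$.
\end{prop}

\begin{proof}
Take $(\cX,\cL)$ with $\DF<0$. After a base change, which does not decrease $-\DF/\|\cdot\|_2$, the central fiber is reduced and $\cL$ is an integral Weil divisor. The sheaves $\mathcal O(k\cL)$ define filtrations of $H^0(X,kL)$ for all $k$. Let $b_i$ be the weights. The numbers $b_i/k$ are bounded and equidistribute to $\mathrm{DH}$ \cite{BHJ1}. Riemann--Roch on the normal variety $\cX$, applied in each residue class of $k$ modulo the Cartier index, gives
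$$\sum b_i=\frac{k^{n+1}}{(n+1)!}\cL^{n+1}-\frac{k^n}{2\,n!}K_{\cX/\PP^1}\cdot\cL^n+O(k^{n-1}).$$
Given any basis $f_i$ of $H^0(X,kL)$, we make it adapted to the filtration by a unitary change, which preserves $\|\mu\|_2$. Then
$$\vp_t=k^{-1}\log\sum e^{b_it}|f_i|^2_{h_0^k}\le\psi_t+O(1),$$
with $\psi_t$ as in Section 3. Let $c_k=1-\bar S/(2k)+O(k^{-2})$ be the scalar subtracted to make $\frac32\mu$ trace-free. The function
$$g(t)=\frac{k^nL^n}{n!}\Big(kE(\vp_t)+\frac12E^D(\vp_t)\Big)-c_kt\sum b_i$$
is convex, so
$$\frac32\sum b_i\mu_{ii}=g'(0)\le g'(\infty)\le\frac{N_k}2\big(\DF(\cX,\cL)+O(k^{-1})\big).$$
The trace-free part of $\operatorname{diag}(b_i)$ has norm $kN_k^{1/2}(\|\cX,\cL\|_2+o(1))$. The result follows by Cauchy--Schwarz.
\end{proof}

\begin{prop}
If $\vp\in\cP$ equals $-a\log\rho$ near $D$, then
$$\limsup_{k\to\infty}3kN_k^{-1/2}\Bal_k\le\|S(\omega_\vp)-\bar S\|_2 .$$
\end{prop}

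\begin{proof}
Put $\omega=\omega_\vp$, $\kappa=ak$, $J=\lceil k^{2/3}\rceil$ and $\Omega=\{\rho>k^{2/5}\}$. We call a quantity \emph{negligible} if it is $O(k^{-\infty})$.

\medskip
\textbf{Step 1: the model.} For $j\ge1$ and $\rho>0$ let
$$w_j=\tau_j^2e^{-j\rho}\rho^\kappa,\qquad\tau_j^2=\frac{j^{\kappa-1}}{\kappa\,\Gamma(\kappa-1)},\qquad d\lambda=\kappa\rho^{-2}d\rho,$$
so that $\int w_j\,d\lambda=1$. Let $\bar\jmath(\rho)$ and $\mathsf v(\rho)$ be the mean and variance of the probabilities $\pi_j=w_j/\sum_l w_l$, and put $m^0=\mathsf v\rho^2/(\kappa\sum_l w_l)$. The numbers
$$\mu_j=\int\pi_j\mathsf v\,d\rho=\int w_jm^0\,d\lambda$$
are the entries of the center of mass of the punctured disc. By \cite[Section 2]{SS}, where the parameter $\kappa$ need not be an integer,
$$\mu_j=1-\tfrac12\delta_{j1}+O(k^{-1}(\log k)^{60})$$
uniformly in $j$. Poisson summation gives $\sum w_j=\frac{\kappa-1}\kappa\sum_{l\in\mathbb Z}(1+2\pi il/\rho)^{-\kappa}$. Hence $m^0=1+O(k^{-1})$ for $\rho\le k^{2/5}$, and
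\begin{equation}\label{model}
\int_{\rho>k^{2/5}}w_j(m^0-1)\,d\lambda=-\tfrac12\delta_{j1}+O(k^{-8/9}).
\end{equation}

Now let $\rho>k^{2/5}$. The function $\log w_j$ is concave in $j$, with maximum at $(\kappa-1)/\rho\le ak^{3/5}$. Its second derivative is at most $-ck^{-1/5}$ for $j\le2ak^{3/5}$. So the indices with $|j-\kappa/\rho|>k^{1/9}$ contribute negligibly to each moment of $(\pi_j)$. In particular $\bar\jmath=\kappa/\rho+O(k^{1/9})$ and $\mathsf v=O(k^{2/9})$. We also have
\begin{equation}\label{tail}
e^{-\rho}+\sum_{j\ge J}j^2\pi_j=O(k^{-\infty})\,\mathsf v .
\end{equation}
Indeed, if $\pi_i$ is the largest probability, then $\mathsf v\ge\pi_i\pi_{i+1}$ and $\pi_i\ge k^{-1}$. The ratio $\pi_{j+1}/\pi_j=e^{-\rho}(1+1/j)^{\kappa-1}$ is at least $e^{-\rho+ck^{2/5}}$ for $j=i$, and at most $e^{-\rho/2}$ for $j\ge J/2$.

\medskip
\textbf{Step 2: a basis.} Use the metric $h_0^ke^{-k\vp}$ and the volume form $dV=(k\omega/2\pi)^n/n!$. The $L^2$ holomorphic sections of $kL$ form the space $\mathcal H_k=H^0(X,kL-D)$. On $D$ put
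$$\Theta(x)=\frac{((k\omega_0-x\theta)/2\pi)^{n-1}}{(n-1)!},\qquad dV_0=\Theta(0),\qquad dV_j=\int w_j\,\Theta(\kappa/\rho)\,d\lambda\quad(j\geq1).$$
Since $\int(\kappa/\rho)^lw_j\,d\lambda=j^l(1+O(k^{-1}))$, we have $dV_j=(1+O(k^{-1}))\Theta(j)$ in $C^\infty$ for $j<J$.

For $0\le j<J$, choose a basis $\sigma_{j,i}$ of $H^0(D,kL-jD)$ which is orthonormal for the smooth fiber metric and $dV_j$. The forms $\omega_0-j\theta/k$ stay in a compact family of K\"ahler metrics. So the Bergman kernel expansion \cite{MM} gives
$$b_j:=\sum_i|\sigma_{j,i}|^2=1+O(k^{-1})\quad\text{in }C^2(D),$$
uniformly in $j$. By the Ohsawa--Takegoshi theorem and Cauchy's estimates, $\sigma_{j,i}$ extends to $\tilde\sigma_{j,i}\in H^0(X,kL-jD)$ with $C^2$ norm at most $k^C$ for the smooth metrics. Let $\mathbf f$ be the basis of $\mathcal H_k$ formed by the sections
$$f_{j,i}=\tau_js^j\tilde\sigma_{j,i},\qquad1\le j<J,$$
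and an orthonormal basis of the subspace $H^0(X,kL-JD)$. Write $\Pi_j$ for the coordinate projection onto the $j$-th block.

Cover $D$ by finitely many charts $(z,y)$, with trivializations in which $s=z$. On $\{\rho\ge k^{1/4}\}$ the function $|z|\rho^2$ is negligible. There we may replace all smooth data, including the $\tilde\sigma_{j,i}$ and a partition of unity, by their values at $z=0$. After this the metrics are invariant under rotation of $z$, and
$$dV=d\lambda\,\frac{d\arg z}{2\pi}\,\Theta(\kappa/\rho).$$
Near $D$ we have $|f_{j,i}|^2=w_j|\tilde\sigma_{j,i}|^2$, and $w_j\,d\lambda$ concentrates at $\rho=\kappa/j\ge ck^{1/3}$. Away from $D$ we have $|f_{j,i}|^2\le\tau_j^2e^{Ck}$, which is negligible. So $f_{j,i}$ has negligible mass on $\{\rho\le k^{1/4}\}$. Integrating in $\arg z$ first, we see that $\mathbf f$ is orthonormal up to a negligible error.

Let $B_k=|\mathbf f|^2$, let $\omega_k$ be the Fubini--Study form induced by $\mathbf f$, and define $m_k$ by $\omega_k^n/(n!B_k)=m_k\,dV$. For a function $g$, let $T(g)$ be the matrix of $\int g\langle\cdot,\cdot\rangle dV$ in the basis $\mathbf f$. The integral of $ZZ^*/|Z|^2$ over the image of $X$ is $T(m_k)$.

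\medskip
\textbf{Step 3: the function $m_k$.} Outside $\Omega$ the injectivity radius is at least $ck^{-2/5}$, which is much larger than $k^{-1/2}\log k$. The curvature and its derivatives are bounded. So the Bergman kernel expansion, localized as in \cite{Don15,SS}, holds uniformly there with two derivatives. A negligible change of basis changes $B_k$ and $\omega_k$ by negligible relative errors. Thus
\begin{equation}\label{bulk}
B_k=1+O(k^{-1}),\qquad m_k=1-\frac{S(\omega)}{2k}+O(k^{-2})\qquad\text{outside }\Omega .
\end{equation}

On $\Omega$ we compare $\mathbf f$, in each chart, with the vector $\mathbf f^0$ whose entries are $\tau_jz^j\sigma_{j,i}(y)$ followed by zeros. Let $s^Jg$ be one of the remaining sections of $\mathbf f$. On $\{\rho=\kappa/J\}$ we have $B_k\le2$ and $w_J\ge k^{-C}$, so $|g|\le k^C\tau_J$ for the smooth metric. The maximum principle on the discs $y=\mathrm{const}$ extends this bound to $\{\rho\ge\kappa/J\}$. With Cauchy's estimates and \eqref{tail} we obtain on $\Omega$, for $\xi=z\partial_z$ or $\xi=\partial_{y_l}$,
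\begin{equation}\label{approx}
|\mathbf f-\mathbf f^0|^2+|\xi(\mathbf f-\mathbf f^0)|^2\le k^C(e^{-\rho}+\pi_J)|\mathbf f^0|^2=O(k^{-\infty})\,\mathsf v\,|\mathbf f^0|^2 .
\end{equation}

Let $e^{\psi_j}$ be the squared Euclidean norm of the $j$-th block of $\mathbf f^0$, and put $\pi_j'=e^{\psi_j}/\sum e^{\psi_l}=(1+O(k^{-1}))\pi_j$. The Fubini--Study form of $\mathbf f^0$ is $1/2\pi$ times
$$\sum_j\pi_j'\,dd^c\psi_j+\sum_{j<l}\pi_j'\pi_l'\;i\partial(\psi_j-\psi_l)\wedge\bar\partial(\psi_j-\psi_l).$$
Here $dd^c\psi_j=k\omega_0-j\theta+dd^c\log b_j$ is a form on $D$, and $\partial(\psi_j-\psi_l)=(l-j)\partial\rho+\partial\log(b_j/b_l)$. In the coframe $(\partial\rho,dy)$ the displayed form therefore has matrix
$$\begin{pmatrix}(1+O(k^{-1}))\mathsf v&O(\mathsf v/k)\\ O(\mathsf v/k)&k\omega_0-\bar\jmath\,\theta+O(1)\end{pmatrix}.$$
This is at least $c\,\mathsf v$ times the identity. The Fubini--Study length of $\xi$ is a fixed multiple of $|\mathbf f\wedge\xi\mathbf f|/|\mathbf f|^2$, and $|\xi\mathbf f^0|\le k^C|\mathbf f^0|$. So by \eqref{approx}, the forms induced by $\mathbf f$ and $\mathbf f^0$ agree up to a negligible relative error. Taking determinants,
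\begin{equation}\label{neck}
m_k=(1+O(k^{-1}))\,m^0\,\frac{\Theta(\bar\jmath)}{\Theta(\kappa/\rho)}=(1+O(k^{-8/9}))\,m^0\qquad\text{on }\Omega .
\end{equation}

\medskip
\textbf{Step 4: the center of mass.} The measures $\mathsf v\,d\rho=-d\bar\jmath$ and $\sum w_j\,d\lambda$ have mass $O(k)$ on $\{\rho>k^{2/5}\}$. So up to negligible errors we may compute $T(1_\Omega m^0)$ and $T(1_\Omega)$ using $\mathbf f^0$. By rotation invariance they are then block diagonal, and supported on the blocks $j<J$. Where $|j-\kappa/\rho|\le k^{1/9}$ we have $\Theta(\kappa/\rho)=(1+O(k^{-8/9}))dV_j$. Hence their $j$-th blocks are the bounded scalars
$$\int_{\rho>k^{2/5}}w_jm^0\,d\lambda\qquad\text{and}\qquad\int_{\rho>k^{2/5}}w_j\,d\lambda,$$
up to $O(k^{-8/9})$ in operator norm. The total size of these blocks is $O(k^{n-1/3})$. By \eqref{model} and \eqref{neck},
$$\|T(1_\Omega(m_k-1))+\tfrac12\Pi_1\|_2^2=O(k^{n-2-1/9}),\qquad\|T(1_\Omega)\|_2^2=O(k^{n-1/3}).$$
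Outside $\Omega$ we use \eqref{bulk}, together with the inequality $\|T(g)\|_2^2\le\int g^2B_k\,dV$ valid for an orthonormal basis. Altogether,
\begin{equation}\label{com}
\Big\|T(m_k)+\tfrac12\Pi_1-\Big(1-\frac{\bar S}{2k}\Big)\mathrm{Id}\Big\|_2\le\frac{N_k^{1/2}}{2k}\big(\|S(\omega)-\bar S\|_2+o(1)\big).
\end{equation}

Finally we pass to the complete linear system by deformation to the normal cone, as in \cite{SS}. Add the sections $\tau\tilde\sigma_{0,i}$ to $\mathbf f$, and let $\tau\to0$ with $k$ fixed. On $X\times\C$ this family has base ideal $(\tau,s)$. So the image of $X$ converges, as a cycle, to the image of $\mathbf f$ plus the ruled variety $P$ formed by the lines joining $[\sigma_{0,i}(y)]$ to $[\sigma_{1,i}(y)]$ for $y\in D$. The divisor is always embedded by the $\sigma_{0,i}$.

The integral of $ZZ^*/|Z|^2$ over $D$ is $\Pi_0+O(k^{-1})$. For $P$, the calculation of Step 3 applies with only the two blocks $j=0,1$. In this case $\mathsf v=\pi_0\pi_1$ and $\int_{\mathbb R}\pi_j\mathsf v\,d\rho=\frac12$, so the integral over $P$ is $\frac12(\Pi_0+\Pi_1)+O(k^{-1})$. These errors are in operator norm, on blocks of size $O(k^{n-1})$. Thus, up to $o(k^{n/2-1})$ in Hilbert--Schmidt norm, the limit of $\frac32\mu$ is the trace-free part of
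$$T(m_k)+\tfrac12\Pi_1+\Pi_0 .$$
The proposition now follows from \eqref{com}.
\end{proof}

This completes the proof of Theorem \ref{bal}. Logarithmic K-semistability means that $\gamma_p=0$ for one, equivalently every, $p$. So Corollary \ref{cor} follows from the two theorems, by a diagonal argument in $q$.

\begin{thebibliography}{99}
\bibitem{Aoi} T.~Aoi, \emph{A conical approximation of constant scalar curvature K\"ahler metrics of Poincar\'e type}, arXiv:2210.11862.
\bibitem{Auv1} H.~Auvray, \emph{The space of Poincar\'e type K\"ahler metrics on the complement of a divisor}, J. Reine Angew. Math. 722 (2017).
\bibitem{Auv2} H.~Auvray, \emph{Asymptotic properties of extremal K\"ahler metrics of Poincar\'e type}, Proc. Lond. Math. Soc. 115 (2017).
\bibitem{BB} R.~Berman and B.~Berndtsson, \emph{Convexity of the K-energy on the space of K\"ahler metrics and uniqueness of extremal metrics}, J. Amer. Math. Soc. 30 (2017).
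\bibitem{BBJ} R.~Berman, S.~Boucksom and M.~Jonsson, \emph{A variational approach to the Yau--Tian--Donaldson conjecture}, J. Amer. Math. Soc. 34 (2021).
\bibitem{BDL} R.~Berman, T.~Darvas and C.~H.~Lu, \emph{Convexity of the extended K-energy and the large time behavior of the weak Calabi flow}, Geom. Topol. 21 (2017).
\bibitem{BCHM} C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).
\bibitem{BHJ1} S.~Boucksom, T.~Hisamoto and M.~Jonsson, \emph{Uniform K-stability, Duistermaat--Heckman measures and singularities of pairs}, Ann. Inst. Fourier 67 (2017).
\bibitem{BHJ2} S.~Boucksom, T.~Hisamoto and M.~Jonsson, \emph{Uniform K-stability and asymptotics of energy functionals in K\"ahler geometry}, J. Eur. Math. Soc. 21 (2019).
\bibitem{BJ} S.~Boucksom and M.~Jonsson, \emph{On the Yau--Tian--Donaldson conjecture for weighted cscK metrics}, arXiv:2509.15016.
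\bibitem{CC} X.~Chen and J.~Cheng, \emph{On the constant scalar curvature K\"ahler metrics I, II}, J. Amer. Math. Soc. 34 (2021).
\bibitem{CY} S.-Y.~Cheng and S.-T.~Yau, \emph{On the existence of a complete K\"ahler metric on noncompact complex manifolds and the regularity of Fefferman's equation}, Comm. Pure Appl. Math. 33 (1980).
\bibitem{Dar} T.~Darvas, \emph{The Mabuchi geometry of finite energy classes}, Adv. Math. 285 (2015).
\bibitem{DZ1} T.~Darvas and K.~Zhang, \emph{A YTD correspondence for constant scalar curvature metrics}, preprint (2025).
\bibitem{DZ2} T.~Darvas and K.~Zhang, \emph{Understanding entropy using Aubin--Yau deformations}, arXiv:2610.21198.
\bibitem{Don05} S.~K.~Donaldson, \emph{Lower bounds on the Calabi functional}, J. Differential Geom. 70 (2005).
\bibitem{Don15} S.~K.~Donaldson, \emph{Algebraic families of constant scalar curvature K\"ahler metrics}, Surv. Differ. Geom. 19 (2015).
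\bibitem{His16} T.~Hisamoto, \emph{On the limit of spectral measures associated to a test configuration of a polarized K\"ahler manifold}, J. Reine Angew. Math. 713 (2016).
\bibitem{His26} T.~Hisamoto, \emph{Lower bound of the Calabi functional and non-Archimedean K-energy}, arXiv:2611.11938.
\bibitem{Kob} R.~Kobayashi, \emph{K\"ahler--Einstein metric on an open algebraic manifold}, Osaka J. Math. 21 (1984).
\bibitem{Li} C.~Li, \emph{Geodesic rays and stability in the cscK problem}, Ann. Sci. \'Ec. Norm. Sup\'er. 55 (2022).
\bibitem{MM} X.~Ma and G.~Marinescu, \emph{Holomorphic Morse inequalities and Bergman kernels}, Birkh\"auser, 2007.
\bibitem{OS} Y.~Odaka and S.~Sun, \emph{Testing log K-stability by blowing up formalism}, Ann. Fac. Sci. Toulouse Math. 24 (2015).
\bibitem{JSun} J.~Sun, \emph{Projective embedding of pairs and logarithmic K-stability}, arXiv:1706.03312.
\bibitem{SS} J.~Sun and S.~Sun, \emph{Projective embedding of log Riemann surfaces and K-stability}, J. Geom. Anal. 31 (2021); arXiv:1605.01089.
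\bibitem{SSun} S.~Sun, \emph{Note on K-stability of pairs}, Math. Ann. 355 (2013).
\bibitem{Sze} G.~Sz\'ekelyhidi, \emph{Extremal metrics and K-stability}, thesis, Imperial College London, 2006.
\bibitem{TY} G.~Tian and S.-T.~Yau, \emph{Existence of K\"ahler--Einstein metrics on complete K\"ahler manifolds and their applications to algebraic geometry}, in Mathematical aspects of string theory, World Scientific, 1987.
\bibitem{Tru} A.~Trusiani, \emph{A solution to the Yau--Tian--Donaldson conjecture through special Fujita approximations}, with an appendix by S.~Boucksom, arXiv:2605.30063.
\bibitem{Wang} Y.~Wang, \emph{On the $C^{2,\alpha}$ regularity of the complex Monge--Amp\`ere equations}, Math. Res. Lett. 19 (2012).
\bibitem{Xia} M.~Xia, \emph{On sharp lower bounds for Calabi type functionals and destabilizing properties of gradient flows}, Anal. PDE 14 (2021).
\bibitem{Xiao} X.~Xiao, \emph{On weighted twisted K-energy and its applications}, arXiv:2602.20302.
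\end{thebibliography}

\end{document}
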